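\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Pit}{\mathcal P}
\newcommand{\JJ}{\mathcal J}
\newcommand{\OC}{\Omega_{\mathcal C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\fin}{\operatorname{fin}}

\begin{document}
\title[Central measures for Kac--Moody algebras]{Harmonic functions and inverse Pitman transform for symmetrizable Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the extremal harmonic functions on the multiplicative graph of an integrable highest weight module of a symmetrizable Kac--Moody algebra. No drift or moment condition is assumed. We then identify each corresponding central measure on dominant Littelmann paths with a Bernoulli scheme, by an explicit map. In finite type this map inverts the generalized Pitman transform for every drift, including those on the walls, and we also prove that the Martin boundary of the graph equals its minimal boundary.
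\end{abstract}

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra and $\kappa$ a dominant weight. The components of the tensor powers of $V(\kappa)$ are indexed by the concatenations of Littelmann paths of the crystal $B(\kappa)$ which stay in the dominant chamber. A probability measure on the set $\OC$ of infinite such concatenations is \emph{central} when the probability of an initial segment depends only on its length $\ell$ and its end $\lambda$. This probability $\psi(\lambda,\ell)$ is a harmonic function on the multiplicative graph of $V(\kappa)$. The generalized Pitman transform $\Pit$ of Biane, Bougerol and O'Connell \cite{BBO} produces central measures from random paths with independent steps. One may ask whether it produces all the extremal ones, and whether independent steps can be read back from the dominant path.

For $\g$ simple and finite-dimensional, Lecouvey, Lesigne and Peign\'e \cite{LLP2} answered both questions when the path has a drift in the open chamber. Their inverse is the limit of the lowest weight transform $\mathcal E$. The inversion was known earlier for $\mathfrak{sl}_2$ \cite{Pit} and for the defining representation in type $A$ \cite{OC,Sn}, where \'Sniady's theorem also covers the walls. Still in finite type, the drift assumption is not needed for the classification. This follows from work of Handelman \cite{Han}, made explicit and reproved by Lecouvey and Tarrago \cite{LT}. The full Martin boundary is raised as a question by Raschel and Tarrago \cite{RT}.

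For Kac--Moody algebras, the Pitman transform of a random path was studied in \cite{LLP1}, and a converse to Pitman's theorem for a Brownian motion of type $A_1^{(1)}$ was obtained through string coordinates in \cite{DH}. We know of no classification of central measures in infinite type. There, each level of the graph is infinite, so mass may escape to infinity. There is also no lowest weight path, so $\mathcal E$ does not exist.

\bigskip

We answer both questions for every symmetrizable $\g$ and every $\kappa$. Write $S_\lambda(\tau)$ for the normalized character $e^{-\lambda}\operatorname{ch}V(\lambda)$ evaluated at $e^{-\alpha_i}=\tau_i$.
\begin{enumerate}
\item[(A)] The extremal harmonic functions are exactly the functions $\tau^{\ell\kappa-\lambda}S_\lambda(\tau)/S_\kappa(\tau)^\ell$ with $0\le\tau_i\le1$ and $S_\kappa(\tau)<\infty$ (Theorem \ref{class}).
\item[(B)] For each of them, an explicit map built from the crystal commutor is an isomorphism between $\OC$, with its natural shift, and the Bernoulli scheme with weights $\tau^{\kappa-\wt x}/S_\kappa(\tau)$, $x\in B(\kappa)$ (Theorem \ref{inverse}). In finite type, $\mathcal E$ is defined on all of $\OC$ and inverts $\Pit$ for every drift (Corollary \ref{finite}).
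\item[(C)] In finite type, the Martin boundary equals the minimal boundary (Theorem \ref{martin}).
\end{enumerate}
In infinite type $\Pit$ itself is not almost surely injective (Proposition \ref{sharp}), so a replacement such as (B) is necessary. We do not determine the non-minimal Martin boundary in infinite type.

The main difficulty is to exclude the escape of mass in (A). We show that, with at most exponentially small probability, a random dominant path changes direction only a linear number of times. Such paths are too few to end far from $\ell\kappa$, where the tensor multiplicities are very large. This yields a Harnack-type inequality, then tightness, and de Finetti's theorem concludes. We use the ring theorem of Kerov and Vershik \cite{Ker} and an invariant of concatenated paths due to Kushwaha, Raghavan and Viswanath \cite{KRV}. For (B) we use the commutor of \cite{HK,KT,Sav}. The idea of recovering the steps by iterating a shift of jeu de taquin type comes from \cite{Sn,LLP2}.

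\bigskip

Section 2 contains the background and two lemmas on Littelmann paths. The random paths are introduced in Section 3. Section 4 gives lower bounds for tensor multiplicities. We prove (A) and (C) in Section 5, and (B) in Section 6.

\bigskip
\noindent\textbf{MSC classification:} 05E10, 17B67, 60J10, 60J50, 37A35.

\section{Littelmann paths}

\subsection{Background on Kac--Moody algebras}

We follow \cite{Kac}. The finite set $I$ indexing the simple roots $\alpha_i$ is regarded as a Dynkin diagram. We write $P$, $Q$, $Q_+$ and $\mathsf W$ for the weight lattice, the root lattice, its positive cone and the Weyl group. For a weight $\lambda$ put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. For $\beta=\sum\beta^i\alpha_i$ put $|\beta|=\sum\beta^i$ and $\tau^\beta=\prod\tau_i^{\beta^i}$, with $0^0=1$. A dominant weight is \emph{regular} if all $\lambda_i>0$. The multiplicity of $V(\lambda)$ in $M$ is $[M:\lambda]$, and $m_{\lambda,\mu}^\xi=[V(\lambda)\otimes V(\mu):\xi]$. The letters $c,C$ denote positive constants which may change from line to line.

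For $J\subset I$, the Levi subalgebra $\g_J$ has Weyl group $\mathsf W_J$, modules $V_J(\lambda)$ and crystals $B_J(\lambda)$. A vector is \emph{$J$-invariant} if it is killed by $e_j$ and $f_j$ for all $j\in J$. We use the following facts.

\begin{enumerate}
\item[(K1)] \cite[Theorem 4.3]{Kac} Let $A$ be an indecomposable generalized Cartan matrix. If $Au\ge0$ for some $u>0$, then either $A$ is of finite type, or $A$ is affine and $Au=0$. If $A$ is of infinite type, then ${}^tAu\le0$ for some $u>0$.
\item[(K2)] \cite[Lemma 5.3, Proposition 11.9]{Kac} Let $0\neq\beta\in Q_+$ have connected support, with $-\beta$ dominant. Then all $t\beta$, $t\ge1$, are roots. For $\nu$ regular, $V(\nu)$ is a free module over $U(\bigoplus_{t\ge1}\g_{-t\beta})$.
\item[(K3)] If $\mu+\gamma$ is dominant, then $m_{\mu,\nu}^{\mu+\gamma}$ is the dimension of the space of vectors of weight $\gamma$ in $V(\nu)$ killed by all the $e_j^{\mu_j+1}$. This is the usual consequence of the presentation of $V(\mu)$ in \cite[Corollary 10.4]{Kac}.
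\item[(K4)] \cite{Kum,Mat} If $\lambda$ is the dominant conjugate of $\mu+w\nu$, with $w\in\mathsf W$, then $m_{\mu,\nu}^\lambda\ge1$.
\item[(K5)] If $J$ is of finite type, there is $N\ge1$ such that every $V_J(\eta)^{\otimes N}$ contains a nonzero $J$-invariant. (Use top exterior powers for the fundamental weights, then Cartan products.)
\item[(K6)] Let $J$ be of finite type, and give $e_j,f_j$ degree $0$ for $j\in J$ and $f_i$ degree $1$ for $i\notin J$. The part $\mathfrak n$ of $\g$ of positive degree is generated by $\mathfrak n_1$, which is finite-dimensional. Hence $V(\lambda)_d=U(\mathfrak n)_tV(\lambda)_{d-t}$ for $0\le t\le d$, and $V(\lambda)_d$ is a quotient of $\mathfrak n_1^{\otimes d}\otimes V_J(\lambda)$.
\end{enumerate}

\subsection{Words and the Pitman transform}

Let $B(\lambda)$ be the crystal of $V(\lambda)$, with highest element $b_\lambda$. The operator $\tilde f_i$ acts on the first factor of $x\otimes y$ if $\varphi_i(x)>\varepsilon_i(y)$, and on the second otherwise. Elements of tensor powers are called \emph{words}; they are concatenations of Littelmann paths \cite{Lit1,Lit2}. A word is \emph{dominant} if it is a highest element. Thus $x\otimes y$ is dominant if and only if $x$ is dominant and $\varepsilon_i(y)\le(\wt x)_i$ for all $i$.

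The Pitman transform $\Pit(u)$ is the highest element of the component of $u$, and its weight is the \emph{shape} of $u$. Each letter of $u$ is obtained from the corresponding letter of $\Pit(u)$ by lowering operators. Moreover
\begin{equation}\label{prefix}
\Pit(u\otimes v)=\Pit(u)\otimes v',\qquad\text{with $v'$ in the component of $v$.}
\end{equation}
In particular $\Pit$ is defined on infinite words.

\subsection{Turns of Lakshmibai--Seshadri paths}

Realize $B(\eta)$ by Lakshmibai--Seshadri paths \cite{Lit1}. Such a path $x$ follows directions $w_1\eta,\dots,w_r\eta$, where $w_1>\dots>w_r$ in $\mathsf W/\mathsf W_\eta$ and $\mathsf W_\eta$ is the stabilizer of $\eta$. Put $\ini(x)=w_1$ and $\fin(x)=w_r$. If the direction changes from $w_j$ to $w_{j+1}$ at time $a$, these two elements are joined by a chain of Bruhat covers $s_\gamma v>v$ with $a\langle v\eta,\gamma^\vee\rangle\in\mathbb Z$. Only finitely many paths have a given initial direction.

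From now on $\nu$ denotes a regular dominant weight, and $l$ the length on $\mathsf W$. The first lemma is a form of the invariance proved in \cite{KRV}.

\begin{lemma}\label{krv}
Let $x\in B(\nu)$, $y\in B(\eta)$ and $\Pit(x\otimes y)=b_\nu\otimes y^0$. Then $\ini(y)=v\cdot\ini(y^0)$ for some $v\le\fin(x)$.
\end{lemma}

\begin{proof}
The property holds for $b_\nu\otimes y^0$; we check that $\tilde f_i$ preserves it. If $\tilde f_i$ acts on $x$, then $\fin(x)$ does not decrease. Suppose it acts on $y$ and changes $\ini(y)$. The new initial direction is $s_i\ini(y)$, and $\varepsilon_i(y)=0$. Then $\varphi_i(x)=0$, so $\langle x(t),\alpha_i^\vee\rangle$ is minimal at $t=1$. As $\nu$ is regular, $s_i\fin(x)<\fin(x)$. The lifting property gives $s_iv\le\fin(x)$.
\end{proof}

For $x\in B(\nu)$ let $T(x)=l(\ini x)-l(\fin x)$ be its number of \emph{turns}.

\begin{lemma}\label{count}
For each integer $c\geq 1$ there is $C$ with the following property. At most $(C(1+|\gamma|/n))^{Cn}$ words $x_1\otimes\dots\otimes x_n\in B(\nu)^{\otimes n}$ have weight $n\nu-\gamma$ and satisfy $\sum T(x_j)\le cn$.
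\end{lemma}

\begin{proof}
Choose chains of covers for a path $x$; they contain $T(x)$ covers $s_{\gamma_p}v_p>v_p$ in all. Summation by parts gives
\[
\nu-\wt x=(\nu-\fin(x)\nu)+\sum_{p=1}^{T(x)}n_p\gamma_p,\qquad n_p=a_p\langle v_p\nu,\gamma_p^\vee\rangle\in\mathbb Z_{>0},
\]
where $a_p$ is the time of the $p$-th cover. The list of these $T(x)+1$ elements of $Q_+$ determines $x$. Indeed, it gives $\fin(x)$, the real roots $\gamma_p$ and the integers $n_p$, hence the $v_p$ and the $a_p$. So a word is determined by the numbers $T(x_j)$ and by a list of at most $K=(c+1)n$ elements of $Q_+$ with sum $\gamma$. There are at most $2^{K}\prod_i\binom{\gamma^i+K}{K}$ possibilities.
\end{proof}

\section{Random paths from Littelmann paths}

\subsection{The multiplicative graph}

Fix a dominant weight $\kappa$, and put $V=V(\kappa)$ and $B=B(\kappa)$. Set $f_\lambda^\ell=[V^{\otimes\ell}:\lambda]$ and $f_{\lambda/\mu}^\ell=[V(\mu)\otimes V^{\otimes\ell}:\lambda]$. The set $\Gamma$ of \emph{vertices} consists of the pairs $(\lambda,\ell)$ with $f_\lambda^\ell>0$. There are $m_{\lambda,\kappa}^\xi$ arrows from $(\lambda,\ell)$ to $(\xi,\ell+1)$. Concatenation of dominant words shows that $\Gamma$ is a semigroup. We call $\ell$ the \emph{level} and $\ell\kappa-\lambda$ the \emph{depth} of the pair $(\lambda,\ell)$, or of a word of length $\ell$ and weight $\lambda$.

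A subset of $I$ is \emph{admissible} if each of its connected components contains some $i$ with $\kappa_i>0$. The support of the depth of a word is admissible, by induction on the lowering operators. The words whose depth is supported in $J$ are the words in $B_J(\kappa)$. They have the same components and the same Pitman transform for $\g_J$ as for $\g$. We can therefore replace $\g$ by $\g_J$ when only these words are involved.

\begin{lemma}\label{regular}
Suppose that $I$ is admissible. Then $\Gamma$ generates the lattice $\Lambda=\{(\ell\kappa-\beta,\ell):\beta\in Q,\ \ell\in\mathbb Z\}$. It contains a vertex $(\nu,k_0)$ such that $\nu$ is regular and the depth has support $I$.
\end{lemma}

\begin{proof}
If $(\lambda,\ell)\in\Gamma$ and $\lambda_j>0$, then $b_\lambda\otimes\tilde f_jb_\lambda$ is dominant, so $(2\lambda-\alpha_j,2\ell)\in\Gamma$. This new vertex has a positive coordinate at each neighbour of $j$. Starting from $(\kappa,1)$, we obtain for every $i$ a vertex with $\lambda_i>0$, and then one whose depth involves $\alpha_i$. Let $(\nu,k_0)$ be the sum of all these vertices. The vertices $(\kappa,1)$, $(\nu,k_0)$ and $(2\nu-\alpha_i,2k_0)$ generate $\Lambda$.
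\end{proof}

Whenever $I$ is admissible, $(\nu,k_0)$ denotes such a vertex.

\subsection{Central measures}

Let $\Omega$ be the set of infinite words $\pi=\pi_1\otimes\pi_2\otimes\cdots$ in $B$. Let $\OC$ be the subset where all prefixes $\pi_{[\ell]}$ are dominant, and put $H_\ell=\wt\pi_{[\ell]}$. A probability measure $\QQ$ on $\OC$ is \emph{central} if $\QQ(\pi_{[\ell]}=u)=\psi(\wt u,\ell)$ for some function $\psi$ on $\Gamma$ and all dominant $u$. The functions obtained are exactly the \emph{harmonic} ones:
\[
\psi\ge0,\qquad\psi(0,0)=1,\qquad\psi(\lambda,\ell)=\sum_\xi m_{\lambda,\kappa}^\xi\,\psi(\xi,\ell+1).
\]
By the ergodic decomposition for the tail equivalence relation, every central measure is a mixture of extremal ones.

Let $\mathcal S$ be the shift on $\Omega$, and $\JJ=\Pit\circ\mathcal S$ on $\OC$. By \eqref{prefix}, $\Pit\circ\mathcal S=\JJ\circ\Pit$ on $\Omega$. Every central measure is $\JJ$-invariant. Indeed, if $u$ is dominant of weight $\lambda$, the event $(\JJ\pi)_{[\ell]}=u$ has probability $\sum_\xi m_{\kappa,\lambda}^\xi\psi(\xi,\ell+1)=\psi(\lambda,\ell)$.

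We recall the ring theorem of Kerov and Vershik. Its proof is not affected by infinite sums.

\begin{lemma}\label{ring}
If $\QQ$ is extremal, then for all vertices $(\lambda,\ell)$ and $(\mu,k)$,
\begin{equation}\label{mult}
\psi(\lambda,\ell)\psi(\mu,k)=\sum_\xi m_{\lambda,\mu}^\xi\,\psi(\xi,\ell+k).
\end{equation}
Equivalently, $\Pit(\mathcal S^\ell\pi)$ has law $\QQ$ and is independent of $\pi_{[\ell]}$.
\end{lemma}

\begin{proof}
As a function of $(\lambda,\ell)$, the right side satisfies the harmonicity relation. It is at most $\psi$ because $V(\mu)\subset V^{\otimes k}$. It is therefore proportional to $\psi$, and its value at $(0,0)$ is $\psi(\mu,k)$.
\end{proof}

\subsection{The measures $\PP_\tau$ and $\QQ_\tau$}

For $\tau\in[0,\infty[^I$ put $S_\lambda(\tau)=\sum_{x\in B(\lambda)}\tau^{\lambda-\wt x}$. If $S_\kappa(\tau)<\infty$, let $p_\tau(x)=\tau^{\kappa-\wt x}/S_\kappa(\tau)$. Let $\PP_\tau$ be the product measure on $\Omega$ with marginals $p_\tau$, and $\QQ_\tau$ its image by $\Pit$. Summing over a component shows, as in \cite{LLP1}, that $\QQ_\tau$ is central with harmonic function
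\begin{equation}\label{psitau}
\psi_\tau(\lambda,\ell)=\tau^{\ell\kappa-\lambda}S_\lambda(\tau)/S_\kappa(\tau)^\ell.
\end{equation}
Our parameter set is
\[
\mathcal T=\{\tau\in[0,1]^I:\ S_\kappa(\tau)<\infty\text{ and }\{i:\tau_i>0\}\text{ is admissible}\}.
\]
Admissibility only removes redundancy: the coordinates of $\tau$ on a component of its support where $\kappa$ vanishes do not affect $p_\tau$. By Lemma \ref{regular}, applied to the support of $\tau$, the map $\tau\mapsto p_\tau$ is injective on $\mathcal T$.

\begin{lemma}\label{growth}
Let $\tau\in\mathcal T$. The depth of a letter has finite mean under $p_\tau$. Moreover $S_\lambda(\tau)\le C(1+\ell+|\ell\kappa-\lambda|)^C$ for every vertex with $\psi_\tau(\lambda,\ell)>0$.
\end{lemma}

\begin{proof}
We may assume that all $\tau_i>0$, so that $I$ is admissible and $S_\nu(\tau)<\infty$. Let $J=\{i:\tau_i=1\}$. Each weight in $\mathsf W_J\nu$ contributes $1$ to $S_\nu(\tau)$, so $J$ is of finite type. We first prove that
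\begin{equation}\label{cartan}
S_{j\nu}(\tau)\le C\dim V_J(j\nu)\qquad(j\ge1).
\end{equation}
Identify $B(j\nu)$ with the component of $b_\nu^{\otimes j}$, and give each letter $x\in B(\nu)$ the mass $\tau^{\nu-\wt x}$. By Lemma \ref{krv}, consecutive letters of a word in this component satisfy $\ini(x_{a+1})\le\fin(x_a)\le\ini(x_a)$. Choose $R$, larger than all lengths in $\mathsf W_J$, such that the letters with $l(\ini x)>R$ have total mass at most $1/2$. Each word splits into three consecutive segments.

The first segment consists of the letters with $l(\ini x)>R$. The total mass of all possible first segments is at most $2$.

The second consists of the remaining letters with $\ini(x)\notin\mathsf W_J$. They belong to a fixed finite set and have mass at most $\max_{i\notin J}\tau_i<1$. Within this segment the letter changes at most $2R+1$ times. So there are polynomially many second segments of a given length, and their total mass is finite.

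The third segment lies in $B_J(a\nu)$, where $a\le j$ is its length. Since $a$ is determined by the first two segments, \eqref{cartan} follows.

Now use the grading (K6). Let $u_t$ and $v_t$ be the dimensions of $U(\mathfrak n)_t$ and $V_t$, where a vector lying $\beta$ below the top weight is counted with mass $\tau^\beta$. The module $V(j\nu)$ is the quotient of $U(\mathfrak n)\otimes V_J(j\nu)$ by relations of degree greater than $j$. Hence \eqref{cartan} gives $\sum_{t\le j}u_t\le C$, and $Z=\sum_tu_t$ is finite. It follows that $S_\lambda(\tau)\le Z\dim V_J(\lambda)$, which is the polynomial bound.

Finally, (K6) gives $(d+1)v_d\le\sum_{t\le d}u_tv_{d-t}$, whence $\sum(d+1)v_d\le ZS_\kappa(\tau)$. It also shows that the depth $\beta$ of a weight of $V_d$ satisfies $|\beta|\le C(d+1)$. So the mean depth is finite.
\end{proof}

\begin{proposition}\label{entropy}
Let $\tau\in\mathcal T$ and $k\ge1$. Let $q_j$ be the law of $\pi_{jk+1}\otimes\dots\otimes\pi_{jk+k}$ under $\QQ_\tau$. Then, in total variation,
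\[
\lim_{n\to\infty}\frac1n\sum_{j<n}\|q_j-p_\tau^{\otimes k}\|=0.
\]
In particular $\tau\mapsto\QQ_\tau$ is injective on $\mathcal T$.
\end{proposition}

\begin{proof}
By \eqref{psitau}, the relative entropy of the law of $\pi_{[L]}$ with respect to $p_\tau^{\otimes L}$ is $\mathbb E\log S_{H_L}(\tau)$. Since $\Pit$ decreases the depth, Lemma \ref{growth} gives $\mathbb E|L\kappa-H_L|\le CL$. By the same lemma and Jensen's inequality, the relative entropy is $O(\log L)$. Relative entropy with respect to a product measure is superadditive over blocks. Pinsker's inequality then yields $\sum_{j<n}\|q_j-p_\tau^{\otimes k}\|^2=O(\log n)$.
\end{proof}

\section{Lower bounds for tensor multiplicities}

In this section $I$ is admissible and nonempty. The \emph{margin} of $(\lambda,\ell)\in\Lambda\otimes\mathbb R$, with depth $\beta$, is the minimum of the numbers $\ell$, $\lambda_i$ and $\beta^i$. The points of nonnegative margin form a pointed rational polyhedral cone $\mathcal K$ containing $\Gamma$.

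\subsection{The extreme rays of $\mathcal K$}

\begin{lemma}\label{rays}
Every extreme ray of $\mathcal K$ of positive level contains a vertex. If $(-\beta,0)$ spans an extreme ray, then the support $I'$ of $\beta$ is connected and of infinite type, and one of the following holds:
\begin{enumerate}
\item[(a)] $I'$ is affine and $\beta$ is a multiple of its null root $\delta$;
\item[(b)] there is $i\in I'$ such that $J=I'\setminus\{i\}$ is of finite type, $\langle\beta,\alpha_j^\vee\rangle=0$ for $j\in J$, and $\langle\beta,\alpha_i^\vee\rangle<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\lambda,\ell)$ span an extreme ray, with depth $\beta$ of support $I'$. For depths supported in $I'$, the inequalities $\lambda_i\ge0$ with $i\notin I'$ follow from the others.

If $\ell>0$, extremality forces $\lambda_i=0$ for all $i\in I'$, and these equations must define a line. By (K1), the components of $I'$ are finite or affine. An affine component would give a second solution $(-\delta,0)$. So $I'$ is of finite type, and an $I'$-invariant in $V_{I'}(\kappa)^{\otimes N}$ gives a vertex on the ray.

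If $\ell=0$, then $I'$ is connected, since otherwise $\beta$ splits. It is of infinite type because $-\beta$ is dominant. At least $|I'|-1$ of the numbers $\langle\beta,\alpha_j^\vee\rangle$, $j\in I'$, vanish. If all do, (K1) gives (a). Otherwise let $i$ be the exception. Every component of $J$ is adjacent to $i$. So its Cartan matrix sends the restriction of $\beta$ to a nonzero nonnegative vector, and it is of finite type by (K1).
\end{proof}

\begin{lemma}\label{along}
For each extreme ray of level $0$, there are a generator $(-\beta,0)\in\Lambda$ and a vertex $(\xi,k)$ such that:
\begin{enumerate}
\item[(i)] $(\xi-t\beta,k)\in\Gamma$ for all integers $t\ge0$;
\item[(ii)] for every $r$ there is $R$ such that $f^k_{(\mu+\xi-t\beta)/\mu}\ge t^r$ whenever $t\ge R$ and $\mu_j\geq R$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case (a).} Take $\beta=\delta$ and choose nonzero elements $y_t\in\g_{-t\delta}$. The squared lengths of roots are bounded above. So there is $m_0$ with $(\operatorname{ad}e_j)^{m_0+1}y_t=0$ for all $j$ and $t$. Let $v_\nu$ be a highest weight vector of $V(\nu)$. The vectors $y_{t_1}\cdots y_{t_s}v_\nu$ with $t_1\ge\dots\ge t_s$ are linearly independent by (K2), and are killed by $e_j^{sm_0+1}$. By (K3), if all $\mu_j\ge sm_0$, then $m_{\mu,\nu}^{\mu+\nu-t\delta}$ is at least the number of partitions of $t$ into at most $s$ parts. This number has order $t^{s-1}$. So we can take $(\xi,k)=(m_0+1)(\nu,k_0)$, using $s=1$ for (i) and $s>r+1$ for (ii).

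\emph{Case (b).} We work in $\g_{I'}$, with the grading (K6) attached to $J$ and the integer $N$ of (K5). Take $\beta\in Q_+$ on the ray. Call a word in $B_{I'}(\nu)$ \emph{neutral} if $\varepsilon_j=\varphi_j=0$ on it for all $j\in J$. A neutral word of length $a$ and degree $d$ has weight $a\nu^0-(d/\beta^i)\beta$. Here $\nu^0$ is the unique element of $\nu-\sum_{j\in J}\mathbb Q_{\ge0}\alpha_j$ vanishing on the coroots of $J$. Since $\nu^0_i>0$, the $i$-th coordinate of this weight is at least $c_1d$, for a fixed $c_1>0$. On the other hand, $\varepsilon_i$ is at most the degree on any word. Therefore:
\begin{enumerate}
\item[($*$)] a dominant neutral word of degree $d$, followed by a neutral word of degree at most $c_1d$, is dominant and neutral.
\end{enumerate}
We now construct words of these two kinds.

The space $V_{I'}(\nu)_d$ is nonzero for every $d$. By (K2), its dimension is at least the number of partitions of $\lfloor d/\beta^i\rfloor$. By (K6), it contains polynomially many types of simple $\g_J$-modules, each of polynomial dimension. So some type has a multiplicity $n_d\geq1$ growing faster than any power of $d$. By (K5), there are at least $n_d$ neutral words of length $N$ and degree $Nd$.

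Next choose $w_0'=1,w_1',\dots$ in $\mathsf W_{I'}$ with $l(w_a')=a$, each obtained from the preceding one by right multiplication by a simple reflection. Let $\lambda^{(a)}$ be the dominant conjugate of $\nu+w_a'\nu$, and $d_a$ the coefficient of $\alpha_i$ in $2\nu-\lambda^{(a)}$. By (K4), $\lambda^{(a)}$ occurs in $V_{I'}(\nu)^{\otimes2}$. A $J$-invariant of $V_J(\lambda^{(a)})^{\otimes N}$ is a highest weight vector. So there is a dominant neutral word of length $2N$ and degree $Nd_a$.

For the invariant form, $(\lambda^{(a)}|\lambda^{(a)})=2(\nu|\nu)+2(\nu|w_a'\nu)$ tends to $-\infty$. Each degree contains finitely many weights, so $(d_a)$ is unbounded. We claim that $d_{a+1}\le Cd_a+C$. Choose a coweight $\varpi$ with $\langle\alpha_j,\varpi\rangle=\delta_{ij}$, and put $h(x)=\max_{w\in\mathsf W_{I'}}\langle wx,\varpi\rangle$ on the Tits cone. This function is sublinear and invariant, and $d_a=2h(\nu)-h(\nu+w_a'\nu)$. Take $C\geq1$ such that all the $C\nu-s_j\nu$ are dominant. The claim follows by applying $h$ to the identity
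\[
C(\nu+w\nu)=(\nu+ws_j\nu)+(C-1)\nu+w(C\nu-s_j\nu).
\]

Consequently there is $c_2>0$ such that every large $t$ admits some $d_a\in[c_2t,t/2]$. Fix an integer $K>2/(c_1c_2)$ and split $t-d_a$ into $K$ nearly equal integers. For $t$ large they lie between $t/(3K)$ and $c_1d_a$. By ($*$), the number of dominant neutral words of length $(K+2)N$ and degree $Nt$ is positive for large $t$, and grows faster than any power of $t$. Restricting $t$ to large multiples of $\beta^i$ and replacing $\beta$ by $N\beta$, we obtain (i) with $k=(K+2)Nk_0$. We also obtain (ii), since a dominant word remains dominant when placed after $b_\mu$.
\end{proof}

\subsection{Vertices far from the faces}

\begin{lemma}\label{conductor}
There is $R_0$ such that every point of $\Lambda$ with margin at least $R_0$ is a vertex.
\end{lemma}

\begin{proof}
Let $\beta_s$ and $(\xi_s,k_s)$ be the data of Lemma \ref{along} for the various rays of level $0$. By Lemmas \ref{regular} and \ref{rays}, we can add finitely many vertices to the points $(-\beta_s,0)$ so as to generate a semigroup $\Gamma_0$ with cone $\mathcal K$ and group $\Lambda$. Every point of $\mathcal K\cap\Lambda$ is the sum of an element of $\Gamma_0$ and one of finitely many remainders. Each remainder is a difference of elements of $\Gamma_0$. So $\Gamma_0$ contains a translate of $\mathcal K\cap\Lambda$. By Lemma \ref{along}(i), $\Gamma_0+\sum_s(\xi_s,k_s)\subset\Gamma$. Thus $\Gamma$ also contains a translate of $\mathcal K\cap\Lambda$.
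\end{proof}

\begin{lemma}\label{wall}
There is $C_0$ with the following property. Let $R\ge1$ be an integer, and let $(\lambda,\ell)$ be a vertex of depth $\beta$ such that $\ell$ and all the $\beta^i$ are at least $C_0R$. Then there is $(\mu,\ell')\in\Lambda$ of margin at least $R$ such that
\[
\ell'\le\ell,\qquad f_{\lambda/\mu}^{\ell-\ell'}\ge1,\qquad|\ell'\kappa-\mu|\ge|\beta|-C_0R.
\]
\end{lemma}

\begin{proof}
For $J$ of finite type let $w_J$ be the longest element of $\mathsf W_J$. Let the integer $A$ bound $k_0$, the absolute values of the coordinates of all the $w_J\nu$, and the coefficients of all the $k_0\kappa-w_J\nu$. Among the values $r=(A+1)^sR$ with $0\le s\le|I|$, choose one such that no $\lambda_j$ lies in $[r,(A+1)r[$. Put $J=\{j:\lambda_j<r\}$.

Suppose that $J$ has a component $J'$ of infinite type. By (K1), there is a combination $u$ of the coroots of $J'$, with positive coefficients, such that $\langle\alpha_j,u\rangle\le0$ for all $j\in J'$. By admissibility, either $\kappa_j>0$ for some $j\in J'$, or $J'$ has a neighbour outside $J'$. In both cases $\langle\lambda,u\rangle\ge cC_0R$. For $C_0$ large this contradicts $\lambda_j<r$ on $J'$. So $J$ is of finite type.

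Let $x\in B(r\nu)$ be the extremal element of weight $rw_J\nu$, and put $(\mu,\ell')=(\lambda-rw_J\nu,\ell-rk_0)$. For $j\in J$ we have $\varphi_j(x)=0$ and $\mu_j\ge r$. For $j\notin J$ we have $\varphi_j(x)\le Ar\le\lambda_j-r$, and again $\mu_j\ge r$. Since $\mu_j-\varepsilon_j(x)=\lambda_j-\varphi_j(x)\ge0$, the word $b_\mu\otimes x$ is dominant of weight $\lambda$. The level and each coefficient of the depth have decreased by at most $Ar$, which gives the remaining bounds.
\end{proof}

\begin{proposition}\label{lower}
Let $0<\epsilon\le1$. There is $\epsilon'>0$ such that the following holds for the vertices $(\lambda,\ell)$ whose depth $\beta$ satisfies $\beta^i\ge\epsilon\ell$ for all $i$.
\begin{enumerate}
\item[(i)] If $\ell$ is large and $j=\lfloor\epsilon'\ell\rfloor$, then $f_{\lambda/j\nu}^{\ell-jk_0}\ge1$.
\item[(ii)] For every $r$ there is $M$ such that $f_\lambda^\ell\ge(|\beta|/\ell)^{r\ell}$ whenever $\ell\ge M$ and $|\beta|\ge M\ell$.
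\end{enumerate}
\end{proposition}

\begin{proof}
Let $z=(\mu,\ell')$ be given by Lemma \ref{wall} with $R=\lfloor\epsilon\ell/C_0\rfloor$. If $\epsilon'$ is small, $z-j(\nu,k_0)$ has margin at least $R/2$, so it is a vertex for $\ell$ large. Then $V(\mu)\subset V(j\nu)\otimes V^{\otimes(\ell'-jk_0)}$, which proves (i).

For (ii), write $z=z_++\sum_st_s(-\beta_s,0)$, with real $t_s\ge0$ and $z_+$ in the cone spanned by the rays of positive level. The depth of $z_+$ is $O(\ell)$. So for $M$ large, some $s$ satisfies $t_s\ge c|\beta|$. Put $t=\lfloor t_s/(2j)\rfloor$; then $t\ge(|\beta|/\ell)^{1/2}$ for $M$ large. The point $z-jt(-\beta_s,0)$ lies in $z/2+\mathcal K$, so its margin is at least $R/2$. If $\epsilon'$ is small enough, the lattice point
\[
z_0=z-j(\xi_s-t\beta_s,k_s)
\]
has margin at least $R/4$, and is therefore a vertex. We go from $z_0$ to $z$ in $j$ steps equal to $(\xi_s-t\beta_s,k_s)\in\mathcal K$. Apply Lemma \ref{along}(ii), with exponent $r'=4r/\epsilon'$, to each step. For $M$ large this gives $f_\lambda^\ell\ge f_\mu^{\ell'}\ge t^{r'j}\ge(|\beta|/\ell)^{r\ell}$.
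\end{proof}

\section{Harmonic functions on the multiplicative graph}

\subsection{A Harnack-type inequality}

Let $\QQ$ be an extremal central measure with harmonic function $\psi$. Let $I_0$ be the union of the supports of the depths of the vertices where $\psi>0$. This set is admissible. If it is empty, $\QQ=\QQ_0$. Otherwise we replace $\g$ by $\g_{I_0}$, so that $I_0=I$ and Section 4 applies. We abbreviate $\psi(j\nu,jk_0)$ to $\psi(j\nu)$. By harmonicity,
\begin{equation}\label{mono}
f_{\lambda/\mu}^{k}\ge1\quad\Longrightarrow\quad\psi(\lambda,\ell+k)\le\psi(\mu,\ell).
\end{equation}

\begin{proposition}\label{harnack}
All the $\psi(j\nu)$ are positive. There is $c>0$ such that, for infinitely many $j$,
\[
\psi(j\nu)\ge c\,\psi((j-1)\nu)\qquad\text{and}\qquad\psi((j+1)\nu)\ge c\,\psi(j\nu).
\]
\end{proposition}

\begin{proof}
For each $i$, choose a vertex with $\psi>0$ whose depth involves $\alpha_i$. By \eqref{mult}, the tensor product of $n$ copies of each of them has a component with $\psi>0$. Proposition \ref{lower}(i) applies to it when $n$ is large. With \eqref{mono}, this gives $\psi(j\nu)>0$ for arbitrarily large $j$, hence for all $j$.

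\emph{Step 1: words with few turns have probability at least $2^{-n}$.} For a dominant word $u\in B(\nu)^{\otimes n}$ put $q(u)=\psi(\wt u,nk_0)/\psi(\nu)^n$. By \eqref{mult}, this defines a probability measure on infinite dominant words in $B(\nu)$, with the independence property of Lemma \ref{ring}. Choose a finite set $F$ such that the shape of the first two letters lies outside $F$ with probability at most $1/4$. Let $A_n$ be the set of dominant words $x_1\otimes\dots\otimes x_n$ in which every $x_a\otimes x_{a+1}$ has its shape in $F$.

We argue as in the Lov\'asz local lemma. The shape of $x_{n-1}\otimes x_n$ is independent of the first $n-2$ letters, so
\[
q(A_n)\ge q(A_{n-1})-\tfrac14q(A_{n-2}).
\]
By induction $q(A_n)\ge q(A_{n-1})/2$. Therefore
\begin{equation}\label{lll}
\sum_{u\in A_n}\psi(\wt u,nk_0)\ge(\psi(\nu)/2)^n.
\end{equation}
Only finitely many components of $B(\nu)^{\otimes2}$ have their shape in $F$. Hence Lemma \ref{krv} gives $l(\ini x_{a+1})\le l(\fin x_a)+C$ for the words of $A_n$. Since $x_1=b_\nu$, summation yields $\sum T(x_a)\le Cn$. By Lemma \ref{count}, $A_n$ contains at most $(C(1+|\beta|/n))^{Cn}$ words of weight $\lambda$, where $\beta=nk_0\kappa-\lambda$.

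\emph{Step 2: deep words contribute little.} Put $\ell=nk_0$. Every weight $\lambda$ of $B(\nu)^{\otimes n}$ satisfies $\beta^i\ge n$ for all $i$. So Proposition \ref{lower} applies with $\epsilon=1/k_0$. Since $\sum_\lambda f_\lambda^\ell\psi(\lambda,\ell)=1$, for large $n$ the words with $|\beta|\ge M\ell$ contribute to \eqref{lll} at most
\[
\sup_{x\ge M}\,(C(1+k_0x))^{Cn}x^{-r\ell}.
\]
Taking $r>C$ and then $M$ large makes this at most $(\psi(\nu)/4)^n$. The other words of $A_n$ therefore contribute at least $(\psi(\nu)/4)^n$, and there are at most $C^n$ of them. One of them has $\psi(\wt u,\ell)\ge c^n$. By Proposition \ref{lower}(i) and \eqref{mono}, there is $c_1\in]0,1[$ such that $\psi(m\nu)\ge c_1^m$ for infinitely many $m$.

\emph{Step 3.} The ratios $\psi((j+1)\nu)/\psi(j\nu)$ are at most $1$. For $m$ as above, at most $m/4$ of the first $m$ ratios are smaller than $c_1^4$. So infinitely many pairs of consecutive ratios are both at least $c_1^4$.
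\end{proof}

\subsection{The extremal harmonic functions}

\begin{theorem}\label{class}
Let $\g$ be a symmetrizable Kac--Moody algebra and $\kappa$ a dominant weight. The map $\tau\mapsto\QQ_\tau$ is a bijection from $\mathcal T$ onto the set of extremal central measures on $\OC$. Equivalently, the extremal harmonic functions are the functions \eqref{psitau} with $\tau\in\mathcal T$.
\end{theorem}

\begin{proof}
The system $(\OC,\QQ_\tau,\JJ)$ is a factor of a Bernoulli shift, so it is ergodic. Thus $\QQ_\tau$ is extremal among $\JJ$-invariant measures, and a fortiori among central ones. Injectivity is part of Proposition \ref{entropy}.

Conversely, let $\QQ$ be extremal, with $I_0=I$ as above. Let $j$ run through the integers given by Proposition \ref{harnack}. Let $\PP^j$ be the law of the letters which follow a given prefix of length $jk_0$ and weight $j\nu$. For $x\in B^{\otimes m}$,
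\[
\PP^j(x)=\frac{\psi(j\nu+\wt x,\ jk_0+m)}{\psi(j\nu)}
\]
if $b_{j\nu}\otimes x$ is dominant, and $\PP^j(x)=0$ otherwise. By Lemma \ref{ring}, $\Pit$ maps $\PP^j$ to $\QQ$.

We show that the $\PP^j$ are tight on each $B^{\otimes m}$. The word $b_{j\nu}\otimes x$ is dominant exactly when $b_{(j-1)\nu}\otimes b_\nu\otimes x$ is. Let $D$ be a component of $B(\nu)\otimes B^{\otimes m}$, of shape $\eta$. By \eqref{mult},
\[
\PP^j(b_\nu\otimes x\in D)\le\frac{\psi((j-1)\nu)\,\psi(\eta,k_0+m)}{\psi(j\nu)}\le\frac{\psi(\eta,k_0+m)}{c}.
\]
The right side does not depend on $j$, and its sum over all $D$ is $\psi(\nu)/c$. By Lemma \ref{krv}, the words $x$ with $b_\nu\otimes x\in D$ have the same initial direction in a fixed component of $B^{\otimes m}$. So they are finite in number, and tightness follows.

Let $\PP$ be a limit of the $\PP^j$ along a subsequence. It is a probability measure on $\Omega$, and $\Pit$ maps it to $\QQ$. For fixed $x$, the word $b_{j\nu}\otimes x$ is dominant when $j$ is large. So $\PP(x)$ depends only on the length and weight of $x$. Moreover $\PP(x_0)\ge c$ for a word $x_0$ of length $k_0$ and weight $\nu$.

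By de Finetti's theorem, $\PP=\int p^{\otimes\infty}d\rho(p)$. Write $p(x)$ for the product of the probabilities of the letters of $x$. If $x$ and $y$ have the same length and weight, then
\[
\int(p(x)-p(y))^2d\rho=\PP(x\otimes x)-2\PP(x\otimes y)+\PP(y\otimes y)=0.
\]
So, for almost every $p$, the number $p(x)$ depends only on the length and weight of $x$. The image of $p^{\otimes\infty}$ by $\Pit$ is then central. By extremality it equals $\QQ$ for almost every $p$. Fix such a $p$ with $p(x_0)>0$.

Let $x\in B$. For $j$ large, $(j\nu-\wt x,jk_0-1)$ is a vertex by Lemma \ref{conductor}. If $y$ is a word with this weight and length, then $p(x)p(y)=p(x_0)^j>0$. So $p$ is positive on $B$. The relation $p(\tilde f_ix)p(x')=p(x)p(\tilde f_ix')$ shows that $\tau_i=p(\tilde f_ix)/p(x)$ does not depend on $x$. Hence $p=p_\tau$ and $\QQ=\QQ_\tau$, with $\tau\in]0,\infty[^I$ and $S_\kappa(\tau)<\infty$.

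It remains to arrange that $\tau_i\le1$. Choose a homomorphism $\chi:P\to\mathbb R_{>0}$ with $\chi(\alpha_i)=1/\tau_i$. Then
\[
\psi(\lambda,\ell)=\chi(\operatorname{ch}V(\lambda))/\chi(\operatorname{ch}V)^\ell,
\]
and this is unchanged when $\chi$ is replaced by $\chi\circ w$. As $\sum_w\chi(w\nu)\le\chi(\operatorname{ch}V(\nu))<\infty$, we may assume that $\chi(w\nu)$ is maximal at $w=1$. Then $\chi(s_i\nu)\le\chi(\nu)$ gives $\tau_i\le1$. Finally, we extend $\tau$ by $0$ outside $I_0$.
\end{proof}

\subsection{The Martin boundary in finite type}

Let $\g$ be finite-dimensional, and let $m(\tau)=\sum_xp_\tau(x)\wt x$ be the drift. The next theorem is recalled in \cite{LLP2} for drifts in the open chamber. It shows that every point of the Martin boundary is extremal.

\begin{theorem}\label{martin}
Let $(\lambda,\ell)$ run through any sequence of vertices with $\ell\to\infty$ and $\lambda/\ell\to m$. Then $m=m(\tau)$ for a unique $\tau\in\mathcal T$, and for every vertex $(\mu,k)$,
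\[
f_{\lambda/\mu}^{\ell-k}\big/f_\lambda^\ell\longrightarrow\tau^{k\kappa-\mu}S_\mu(\tau)/S_\kappa(\tau)^k.
\]
\end{theorem}

\begin{proof}
The ratio is the probability of a given prefix of length $k$ and weight $\mu$, under the uniform measure $U$ on dominant words of length $\ell$ and weight $\lambda$. Let $\QQ=\int\QQ_\tau\,d\rho(\tau)$ be a limit point of these measures. Proposition \ref{entropy} gives $\mathbb E_{\QQ_\tau}H_k/k\to m(\tau)$ as $k\to\infty$.

Under $U$, the shapes of all blocks of $k$ consecutive letters have the same law, by commutativity of the tensor product. The weight of a block is at most its shape in the dominance order. Cutting the word into blocks gives $\mathbb E_\QQ H_k/k\ge m$. Hence $\int m(\tau)d\rho\ge m$ in the dominance order. As $m$ is dominant,
\begin{equation}\label{first}
\int(m(\tau)|m)\,d\rho\ge(m|m).
\end{equation}

Let $c_\lambda$ be the eigenvalue of the Casimir element on $V(\lambda)$; it equals $(\lambda|\lambda)$ plus a linear term. On $V^{\otimes\ell}$ the Casimir element acts by $\ell c_\kappa+\sum_{a\ne b}\Omega_{ab}$, where $\Omega_{ab}$ is the split Casimir operator of the factors $a$ and $b$. By symmetry, all the $\Omega_{ab}$ have the same normalized trace on the $\lambda$-isotypic component. Taking the trace of the Casimir element of the first $k$ factors, we get
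\[
\mathbb E_U\,c_{H_k}=kc_\kappa+k(k-1)\frac{c_\lambda-\ell c_\kappa}{\ell(\ell-1)}.
\]
Let $\ell\to\infty$, then $k\to\infty$. Jensen's inequality gives $\int(m(\tau)|m(\tau))d\rho\le(m|m)$. With \eqref{first}, we obtain $\int\|m(\tau)-m\|^2d\rho\le0$. So $m(\tau)=m$ for almost every $\tau$.

Finally suppose that $m(\tau)=m(\tau')$. Then $\tau$ and $\tau'$ have the same support, namely that of $\kappa-m(\tau)$. The function $\log(p_\tau/p_{\tau'})$ is affine in the weight, so it has the same mean under $p_\tau$ and $p_{\tau'}$. The two relative entropies therefore sum to zero, and $\tau=\tau'$. Thus $\rho$ is a Dirac mass determined by $m$.
\end{proof}

\section{The inverse Pitman transform}

\subsection{The commutor and the reversal of words}

We return to an arbitrary symmetrizable $\g$. Embed each $B(\mu)$ in $B(\infty)$ by sending a nonzero element $\tilde f_{i_1}\cdots\tilde f_{i_r}b_\mu$ to $\tilde f_{i_1}\cdots\tilde f_{i_r}b_\infty$. Let $*$ be Kashiwara's involution. If $b_\lambda\otimes b$ is dominant in $B(\lambda)\otimes B(\mu)$, then $b^*\in B(\lambda)$ and $b_\mu\otimes b^*$ is dominant. Kamnitzer and Tingley \cite{KT} define the commutor $B(\lambda)\otimes B(\mu)\to B(\mu)\otimes B(\lambda)$ as the isomorphism sending $b_\lambda\otimes b$ to $b_\mu\otimes b^*$. Applied component by component, it gives natural isomorphisms $\sigma_{X,Y}:X\otimes Y\to Y\otimes X$. Savage \cite{Sav} proved the cactus relation
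\[
\sigma_{X,Z\otimes Y}\circ(1\otimes\sigma_{Y,Z})=\sigma_{Y\otimes X,Z}\circ(\sigma_{X,Y}\otimes1).
\]

Following \cite{HK}, define automorphisms $\sigma_\ell$ of $B^{\otimes\ell}$ by $\sigma_1=1$ and $\sigma_\ell=\sigma_{B,B^{\otimes(\ell-1)}}\circ(1\otimes\sigma_{\ell-1})$. The cactus relation and induction on $k$ give $\sigma_{k+n}=\sigma_{B^{\otimes k},B^{\otimes n}}\circ(\sigma_k\otimes\sigma_n)$. By naturality, if $u$ is a dominant word of length $k$, then
\begin{equation}\label{rev}
\sigma_{k+n}(u\otimes v)=v'\otimes u',\qquad\text{with }\Pit(u')=\sigma_k(u).
\end{equation}
Together with \eqref{prefix}, this shows that the formula
\[
\mathcal R(x)_{[k]}=\sigma_k^{-1}\,\Pit(x_k\otimes\dots\otimes x_1)\qquad(k\ge1)
\]
consistently defines a map $\mathcal R:\Omega\to\OC$.

\subsection{Stabilization on infinite paths}

For $\pi\in\OC$ let $y_L(\pi)$ be the last letter of $\sigma_L(\pi_{[L]})$. By construction, $y_L(\pi)=b^*$, where $b$ is the image of $\pi_2\otimes\dots\otimes\pi_L$ in $B(\infty)$. Moreover
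\begin{equation}\label{rec}
\sigma_L(\pi_{[L]})=\sigma_{L-1}\big((\JJ\pi)_{[L-1]}\big)\otimes y_L(\pi).
\end{equation}

\begin{lemma}\label{stab}
The depth of $y_L(\pi)$ is nondecreasing in $L$. If it is bounded, then $y_L(\pi)$ is eventually constant.
\end{lemma}

\begin{proof}
This depth is $\sum_{a<L}\big(\wt(\JJ\pi)_a-\wt\pi_{a+1}\big)$, and each term lies in $Q_+$. Suppose that the terms vanish for $a\ge L_0$, and let $L\ge L_0$. Consider a sequence of lowering operators taking $(\JJ\pi)_{[L-1]}$ to $\pi_2\otimes\dots\otimes\pi_L$. It acts only on the first $L_0-1$ letters. So the same sequence takes $(\JJ\pi)_{[L_0-1]}$ to $\pi_2\otimes\dots\otimes\pi_{L_0}$. The two words then have the same image in $B(\infty)$.
\end{proof}

When these limits exist, put
\[
Y_k(\pi)=\lim_{L\to\infty}y_L(\JJ^{k-1}\pi),\qquad\mathcal Y(\pi)=Y_1(\pi)\otimes Y_2(\pi)\otimes\cdots.
\]

\subsection{Isomorphism of dynamical systems}

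\begin{theorem}\label{inverse}
Let $\g$ be a symmetrizable Kac--Moody algebra, and let $\QQ_\tau$, $\tau\in\mathcal T$, be any extremal central measure.
\begin{enumerate}
\item[(i)] The word $\mathcal Y(\pi)$ is defined $\QQ_\tau$-almost surely. Its letters are independent with law $p_\tau$.
\item[(ii)] Wherever $\mathcal Y$ is defined, $\mathcal R\mathcal Y(\pi)=\pi$ and $\mathcal Y\JJ(\pi)=\mathcal S\mathcal Y(\pi)$.
\item[(iii)] $\mathcal Y\mathcal R(x)=x$ for $\PP_\tau$-almost every $x$.
\end{enumerate}
Thus $\mathcal Y$ is an isomorphism from $(\OC,\QQ_\tau,\JJ)$ onto the Bernoulli shift $(\Omega,\PP_\tau,\mathcal S)$, with inverse $\mathcal R$.
\end{theorem}

\begin{proof}
The map $\sigma_L$ permutes the dominant words of length $L$ and of a given weight. By centrality, $\sigma_L(\pi_{[L]})$ has the same law as $\pi_{[L]}$. By Proposition \ref{entropy}, for each $k$, the law of the last $k$ letters of $\sigma_L(\pi_{[L]})$ converges to $p_\tau^{\otimes k}$ along a subsequence of values of $L$.

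For $k=1$, this shows that the depths of the $y_L$ are tight along a subsequence. Being nondecreasing, they are almost surely bounded. So $Y_1$ exists almost surely by Lemma \ref{stab}. All the $Y_k$ exist almost surely because $\JJ$ preserves $\QQ_\tau$. By \eqref{rec}, the last $k$ letters of $\sigma_L(\pi_{[L]})$ are $Y_k\otimes\dots\otimes Y_1$ for all large $L$. This word therefore has law $p_\tau^{\otimes k}$, which proves (i).

By \eqref{rev}, we have $\Pit(Y_k\otimes\dots\otimes Y_1)=\sigma_k(\pi_{[k]})$, that is, $\mathcal R\mathcal Y(\pi)=\pi$. The second identity of (ii) is immediate from the definition. Finally, $\mathcal Y\mathcal R(x)=x$ whenever $x=\mathcal Y(\pi)$, so (iii) follows from (i).
\end{proof}

\subsection{Composition of $\Pit$ and $\mathcal E$ in finite type}

Let $\g$ be finite-dimensional. As in \cite{LLP2}, let $\mathcal E(u)$ be the lowest element of the component of $u$. Let $\iota$ be the Lusztig involution of $B$, extended to finite words by $\iota(x_1\otimes\dots\otimes x_\ell)=\iota(x_\ell)\otimes\dots\otimes\iota(x_1)$. It exchanges highest and lowest words, and $\mathcal E=\iota\Pit\iota$. Let $\PP_\tau^\iota$ be the product measure with marginals $p_\tau\circ\iota$. By \cite{LT}, the drift $m(\tau)$ ranges over all the dominant points of the weight polytope of $V$. The next statement was proved in \cite{LLP2} for typical paths with drift in the open chamber.

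\begin{corollary}\label{finite}
For every $\pi\in\OC$, the words $\mathcal E(\pi_{[L]})$ converge letter by letter to an infinite word $\mathcal E(\pi)$, and $\Pit\mathcal E(\pi)=\pi$. For every $\tau\in\mathcal T$, the map $\mathcal E$ sends $\QQ_\tau$ to $\PP_\tau^\iota$, and $\mathcal E\Pit(x)=x$ for $\PP_\tau^\iota$-almost every $x$.
\end{corollary}

\begin{proof}
By \cite{KT}, the commutor coincides in finite type with that of \cite{HK}. The latter is $x\otimes y\mapsto\zeta(\zeta y\otimes\zeta x)$, where $\zeta$ is the Lusztig involution of each component. By induction, $\sigma_L=\zeta\circ\iota$. If $u$ is dominant, then $\iota(u)$ is lowest, so $\sigma_L(u)=\Pit\iota(u)=\iota\mathcal E(u)$.

Since $B$ is finite, Lemma \ref{stab} shows that $\mathcal Y$ is defined everywhere. Hence the $k$-th letter of $\mathcal E(\pi_{[L]})$ is $\iota(Y_k(\pi))$ for $L$ large. By \eqref{prefix}, the first $k$ letters of $\mathcal E(\pi_{[L]})$ have Pitman transform $\pi_{[k]}$, so $\Pit\mathcal E(\pi)=\pi$. The remaining assertions follow from Theorem \ref{inverse}(i).
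\end{proof}

We conclude by showing that, for fully supported $p_\tau$, the transform $\Pit$ is invertible in no other case.

\begin{proposition}\label{sharp}
Let $\g$ be symmetrizable and $I$ admissible. Let $\tau\in]0,\infty[^I$ satisfy $S_\kappa(\tau)<\infty$. Then $\Pit$ is injective on a set of full $\PP_\tau$-measure if and only if $\tau_i\ge1$ for all $i$. This forces $\g$ to be of finite type.
\end{proposition}

\begin{proof}
If all $\tau_i\ge1$, then $B$ is finite. So $V(\nu)$ is finite-dimensional and $\mathsf W$ is finite. In this case $p_\tau=p_{\tau'}\circ\iota$ for some $\tau'\in]0,1]^I$, and Corollary \ref{finite} applies.

Suppose that $\tau_i<1$. As at the end of the proof of Theorem \ref{class}, $\tau$ is conjugate under $\mathsf W$ to an element of $\mathcal T$. So the depth of a letter has finite mean, by Lemma \ref{growth}. Since $p_\tau$ decreases along the $i$-strings, $(\wt x)_i$ has positive mean. By the law of large numbers, almost surely, $\tilde f_i$ acts on the same letter of all long prefixes of an infinite word $x$. This defines $\tilde f_ix\ne x$, with $\Pit(\tilde f_ix)=\Pit(x)$. The map $\tilde f_i$ changes a single letter and multiplies its probability by $\tau_i$, so preimages of null sets are null. A set of full measure therefore contains both $x$ and $\tilde f_ix$ for almost every $x$.
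\end{proof}

\begin{thebibliography}{LLP2}
\bibitem[BBO]{BBO} P. Biane, P. Bougerol and N. O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J. 130 (2005).
\bibitem[DH]{DH} M. Defosseux and C. Herent, \emph{A converse to Pitman's theorem for a space-time Brownian motion in a type $A_1^1$ Weyl chamber}, arXiv:2211.03439.
\bibitem[Han]{Han} D. Handelman, \emph{Extending traces on fixed point $C^*$-algebras under Xerox product type actions of compact Lie groups}, J. Funct. Anal. 72 (1987).
\bibitem[HK]{HK} A. Henriques and J. Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. 132 (2006).
\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem[KT]{KT} J. Kamnitzer and P. Tingley, \emph{A definition of the crystal commutor using Kashiwara's involution}, J. Algebraic Combin. 29 (2009).
\bibitem[Ker]{Ker} S. Kerov, \emph{Asymptotic representation theory of the symmetric group and its applications in analysis}, Amer. Math. Soc., 2003.
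\bibitem[Kum]{Kum} S. Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. 93 (1988).
\bibitem[KRV]{KRV} M. S. Kushwaha, K. N. Raghavan and S. Viswanath, \emph{A study of Kostant--Kumar modules via Littelmann paths}, arXiv:1905.05302.
\bibitem[LLP1]{LLP1} C. Lecouvey, E. Lesigne and M. Peign\'e, \emph{Conditioned random walks from Kac--Moody root systems}, arXiv:1306.3082.
\bibitem[LLP2]{LLP2} C. Lecouvey, E. Lesigne and M. Peign\'e, \emph{Harmonic functions on multiplicative graphs and inverse Pitman transform on infinite random paths}, arXiv:1409.2334.
\bibitem[LT]{LT} C. Lecouvey and P. Tarrago, \emph{Central measures on multiplicative graphs, representations of Lie algebras and weight polytopes}, Ann. Inst. Fourier 70 (2020); arXiv:1609.00138.
\bibitem[Lit1]{Lit1} P. Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. 116 (1994).
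\bibitem[Lit2]{Lit2} P. Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. 142 (1995).
\bibitem[Mat]{Mat} O. Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. 69 (1989).
\bibitem[OC]{OC} N. O'Connell, \emph{A path-transformation for random walks and the Robinson--Schensted correspondence}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem[Pit]{Pit} J. Pitman, \emph{One-dimensional Brownian motion and the three-dimensional Bessel process}, Adv. Appl. Probab. 7 (1975).
\bibitem[RT]{RT} K. Raschel and P. Tarrago, \emph{Boundary behavior of random walks in cones}, arXiv:1803.09253.
\bibitem[Sav]{Sav} A. Savage, \emph{Crystals, quiver varieties, and coboundary categories for Kac--Moody algebras}, Adv. Math. 221 (2009).
\bibitem[Sn]{Sn} P. \'Sniady, \emph{Robinson--Schensted--Knuth algorithm, jeu de taquin and Kerov--Vershik measures on infinite tableaux}, arXiv:1307.5645.
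\end{thebibliography}

\end{document}
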